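\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\NN}{{\cal N}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large \bf The Constant Term in $\NN=4$ and $\NN=8$ Black Hole
Entropy from Five Dimensional Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\centerline{\bf Abstract} \bigskip

The gravitational path integral reproduces the area term and the
logarithmic term in the entropy of four dimensional BPS black holes.
Its overall normalization has remained undetermined, because it mixes
with the coefficient of the Gauss-Bonnet term. We determine it by
treating the black hole as a wrapped string in five dimensions, where no
local term can change the normalization. For 1/8 BPS black holes in
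$\NN=8$ string theory we obtain the index
$\Delta^{-2}e^{\pi\sqrt\Delta}$ with coefficient exactly one, together
with all its power corrections. For quarter BPS black holes in heterotic
string theory on $T^6$ and in the CHL models of order 2, 3, 5 and 7, the
missing constant is set by the volume of the unit cell of the magnetic
charge lattice. In all six theories the result agrees with the
microscopic count, with no adjustable parameter. We also obtain the
constant term for $\NN=2$ black holes at large volume.

\newpage

\tableofcontents

\section{Introduction} \label{sintro}

The quantum entropy function \cite{QEF} extends Wald's formula to a
systematic expansion of the entropy of a large extremal black hole. In
four dimensions this expansion begins with the area term, continues with
a multiple of the logarithm of the area, and then has a term which stays
finite as the area grows. One loop effects contribute to both of the
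last two terms. A complete one loop comparison with state counting must
therefore include the finite term.

On the microscopic side this term is known. Let $B$ be the helicity
trace index, $S=\ln|B|$, and $\Delta$ the quartic invariant of the
charges. For type II string theory on $T^6$ one has
\cite{MMS,SenN8,DGM}
\begin{equation} \label{emicro8}
S=\pi\sqrt\Delta-2\ln\Delta+\OO(\Delta^{-1/2})\, ,
\end{equation}
with vanishing constant term. For heterotic string theory on $T^6$
($N=1$) and its $\mathbb Z_N$ CHL orbifolds ($N=2,3,5,7$) one has
\cite{DVV,CdWKM,JS,DS}
\begin{equation} \label{emicro4}
S=\pi\sqrt\Delta-\ln\left[(2\tau_2)^w|g(\tau)|^2\right]
-\frac r4\ln N+\OO(\Delta^{-1/2})\, .
\end{equation}
Here $Q$ and $P$ are the electric and magnetic charges,
$\Delta=Q^2P^2-(Q\cdot P)^2$, $r$ is the number of gauge fields, and
\begin{equation} \label{edefs}
w=\frac{24}{N+1},\quad r=2w+4,\quad
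g(\tau)=\eta(\tau)^w\eta(N\tau)^w,\quad
\tau=\tau_1+i\tau_2=\frac{Q\cdot P+i\sqrt\Delta}{P^2}\, .
\end{equation}

Banerjee, Gupta, Mandal and Sen \cite{BGMS}, building on \cite{BGS},
derived the coefficients $-2$ and $0$ of $\ln\Delta$ in these formulae
from loops of massless fields on $AdS_2\times S^2$. Their result holds up
to terms of order one. It has since been extended to other amounts of
supersymmetry \cite{SenN2,FM,KLL}, to orbifold saddles \cite{GLT}, to the
index at finite temperature \cite{AACS}, and recently to logarithms of
large ratios of charges \cite{SSS}. The $\tau$ dependence of
\eqref{emicro4} follows from the four derivative terms of the effective
action \cite{CdWKM,SenHet,JS}. Localization has given the Bessel functions
which sum the power corrections \cite{DGM,Gomes,IMT}.

To our knowledge none of these calculations fixes the overall numerical
factor in the index. The result of \cite{IMT} is stated up to a charge
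independent constant, and \cite{SSS} drops additive constants. The review
\cite{SenRev} describes the complete finite term as the goal of a one
loop string calculation in the black hole background. The obstacle is the
Gauss-Bonnet term. A constant change of its coefficient shifts $S$ by a
constant but has no effect on scattering amplitudes. The finite part of
the four dimensional determinant can be changed in the same way by a
change of regulator.

In this paper we derive \eqref{emicro8} and \eqref{emicro4} from the
macroscopic side, including the constants. The black holes can be
realized as five dimensional strings wrapped on a circle \cite{MSW}. The
large charge limit of \cite{BGMS} can be taken while keeping the radius of
this circle at the horizon much larger than the Planck length. The five
dimensional geometry is locally $AdS_3\times S^2$, and its local
properties do not depend on the radius. Every local term in five
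dimensions, including every counterterm, therefore gives a contribution
proportional to the radius. None of them can imitate a constant
Gauss-Bonnet coefficient, and so the constant in the entropy is
calculable in five dimensional supergravity.

The calculation proceeds by exchanging the two cycles of the boundary
torus. This turns the black hole saddle into a trace over states in global
$AdS_3\times S^2$, in which the vacuum is counted once. Four factors
make up the answer. The abelian Chern-Simons terms give the inverse square
root of the determinant of their level matrix $K$. The rotational
collective coordinates give the dimension of an $SU(2)$ multiplet, which
at leading order is the cubic invariant $D$ of the string charges. The
remaining modes give a power of $t_0=D/\sqrt\Delta$. Fixing the momentum
along the string gives a Gaussian integral. These factors are listed in
table \ref{t1}. The general result is \eqref{emaster}, and its expansion
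up to the constant term is \eqref{econst}.

\begin{table}
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|} \hline
Factor in $|B|\,e^{-\pi\sqrt\Delta}$ & $\NN=4$ (large $\tau_2$) & $\NN=8$
\\ \hline\hline
$|\det K|^{-1/2}$ & $(2D)^{-1/2}(p^0)^{-w}N^{-r/4}$ & $(2D^9)^{-1/2}$
\\ \hline
$SU(2)$ multiplet & $D$ & $D$ \\ \hline
other modes and local terms & $t_0^{w-3/2}\,e^{4\pi\tau_2}$ & $t_0^{5/2}$
\\ \hline
fixing the momentum & $(2t_0^3/D)^{1/2}$ & $(2t_0^3/D)^{1/2}$
\\ \hline\hline
product & $N^{-r/4}(2\tau_2)^{-w}e^{4\pi\tau_2}$ & $\Delta^{-2}$
\\ \hline
\end{tabular}
\caption{The macroscopic prefactor of the index, with all numerical
coefficients kept. In the $\NN=4$ column $p^0=2\tau_2t_0$ is the winding
number of the heterotic string.} \label{t1}
\end{center}
\end{table}

Several ingredients are taken from earlier work. Gaiotto, Strominger and
Yin \cite{GSY} related the black hole partition function to a gas of
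chiral primaries on $AdS_3\times S^2$; see also \cite{Farey}. Kraus and
Larsen \cite{KL} computed the trace over this gas, including the cases
$T^6$ and $K3\times T^2$. The separation into throat and exterior modes,
and the use of anomalies to fix the exact central charges, are due to
Dabholkar, Gomes, Murthy and Sen \cite{DGMS}. The $SU(2)$ multiplet
appears in \cite{DM,Bound}. For $\NN=2$ theories our formula has the form
found by Denef and Moore \cite{DM} from D-brane bound states. The closest
work on $\NN=4$ and $\NN=8$ theories is that of Gomes \cite{Gomes}, who
obtained the charge dependence of the localization measure from
Chern-Simons theory on $AdS_3$. What we add is the absolute normalization
in theories with extended supersymmetry, the argument that it carries
over to the four dimensional large charge limit, and the comparison with
the microscopic constants.

In \S\ref{sstring} we review the wrapped string and define its index. In
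\S\ref{ssaddle} we fix the normalization of the saddle point. The
propagating modes and the boundary modes are treated in \S\ref{sprop} and
\S\ref{sbdry}, and are combined in \S\ref{sindex}. The result is applied
to $\NN=4$ theories in \S\ref{sn4}, to the $\NN=8$ theory in \S\ref{sn8},
and to $\NN=2$ theories in \S\ref{sn2}.

We end with a comment on the status of the derivation. Like that of
\cite{BGMS}, it is a semiclassical evaluation of the leading saddle of
the gravitational path integral. It makes the usual assumption that the
only zero modes outside the horizon are those of broken translations and
supersymmetries. No microscopic degeneracy is used as an input. Duality
invariance is used to pass from a large circle to general ratios of
charges. In the $\NN=4$ theories we compute the finite term directly at
large $\tau_2$, and take its variation with $\tau$ from the known four
derivative couplings. We do not compute the sign of $B$ or the
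contributions of exponentially smaller saddles.

\section{The black hole as a wrapped string} \label{sstring}

Consider a five dimensional vacuum with $8+4\nu$ supercharges, at a
generic point of its moduli space where the massless fields are neutral.
On a circle it gives a theory with $\NN=2+\nu$. With respect to eight of
the supercharges, the massless fields form a gravity multiplet containing
one vector, $\nu$ gravitino multiplets containing two vectors each, $n_V$
vector multiplets and $n_H$ hypermultiplets. These numbers always refer
to five dimensions. We define
\begin{equation} \label{echi}
b_R=1+2\nu,\qquad b=b_R+n_V,\qquad \chi=4+2n_V-2n_H-3\nu\, .
\end{equation}
The $\NN=8$ theory has $(\nu,n_V,n_H)=(6,14,7)$. An $\NN=4$ theory with
$r$ gauge fields in four dimensions has $(\nu,n_V,n_H)=(2,r-6,r-7)$. In
both cases $\chi=0$.

We choose a basis of the $b$ gauge fields in which particles carry
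charges $q_I\in\mathbb Z$ and strings carry charges $p^I\in\mathbb Z$,
all integers being allowed. Let $C_{IJK}$ and $c_{2I}$ be the
coefficients of the Chern-Simons terms $A^I\wedge F^J\wedge F^K$ and
$A^I\wedge{\rm tr}R^2$. They are normalized so that for M-theory on a
Calabi-Yau manifold they are the intersection numbers and the second
Chern class. We set
\begin{equation}
D=\tfrac16\,C_{IJK}p^Ip^Jp^K,\qquad K_{IJ}=C_{IJK}p^K\, .
\end{equation}
A BPS string with $D>0$ has near horizon geometry $AdS_3\times S^2$ with
symmetry $SL(2,\mathbb R)_L\times PSU(1,1|2)_R$. Its size is
$\ell\sim D^{1/3}l_5$, where $l_5$ is the five dimensional Planck length.
After reduction on $S^2$, $K$ is the level matrix of an abelian
Chern-Simons term. It is positive on the $b_R$ vectors of the gravity and
gravitino multiplets, which give right-moving currents. It is negative on
the other $n_V$ vectors, which give left-moving currents. Accordingly we
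write $K_{IJ}z^Iz^J=z_R^2-z_L^2$ and $K^{IJ}q_Iq_J=q_R^2-q_L^2$.

Wrapping the string on the circle, with momentum $n$ and charges $q_I$,
gives a black hole of classical entropy $\pi\sqrt\Delta$ \cite{MSW}, where
\begin{equation} \label{edelta}
\Delta=4D\hat n,\qquad \hat n=n+\tfrac12K^{IJ}q_Iq_J\, .
\end{equation}
Two useful combinations of the charges are
\begin{equation}
t_0=D/\sqrt\Delta,\qquad \eps=t_0/D^{1/3}\, .
\end{equation}
The radius of the circle at the horizon is of order
$\ell/t_0\sim l_5/\eps$. In the limit of \cite{BGMS} all charges are
scaled by a large number $\Lambda$. Then $D\sim\Lambda^3$ and
$t_0\sim\Lambda$, while $\eps$ is unchanged. We shall take
$\Lambda\to\infty$ at small fixed $\eps$. The circle is then much smaller
than the black hole and much larger than the Planck length.

The index of the black hole does not depend on the radius of the circle
at infinity. We take this radius large, so that the solution has an
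$AdS_3$ throat. Following \cite{DGMS} we divide the light degrees of
freedom into those of the throat and those exterior to it. The exterior
modes are the Goldstone modes. There are three non-chiral bosons for the
transverse position. The supercharges split equally between the two
world-sheet chiralities, and four of one chirality are unbroken. Hence
there are $4+2\nu$ right-moving and $2\nu$ left-moving real goldstinos,
all in doublets of the rotation group $SU(2)$.

The index $B$ is normalized so that the Goldstone zero modes contribute a
factor of one. Denoting their omission by a prime, we consider
\begin{equation}
Z=\Tr'\left[(-1)^Fe^{-2\pi tH_L-2\pi\bar tH_R+2\pi iq\cdot z}\right]
=Z_{ext}\,Z_{throat}\, .
\end{equation}
Here $H_L$ and $H_R$ are the left and right-moving energies including the
Casimir terms, $n=H_L-H_R$, and $t$ and $\bar t$ are independent
variables. The oscillators of a periodic real fermion contribute $\eta$
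and those of a chiral boson contribute $\eta^{-1}$, so
\begin{equation} \label{eext}
Z_{ext}=\eta(it)^{2\nu-3}\,\eta(i\bar t)^{2\nu+1}\, .
\end{equation}
BPS states have $H_R=q_R^2/2$, and hence $H_L=\hat n+q_L^2/2$. It follows
that, up to a sign,
\begin{equation} \label{einvert}
B=\int\frac{dt}{i}\int_{[0,1]^b}d^bz\;
e^{2\pi\hat nt+\pi tq_L^2+\pi\bar tq_R^2-2\pi iq\cdot z}\,Z\, ,
\end{equation}
where $t$ runs over a vertical segment of unit length.

The throat has a left-moving Virasoro algebra with some central charge
$c_L$. On the right it has an $\NN=4$ superconformal algebra with $SU(2)$
level $k$, together with $b_R$ free currents, so that $c_R=6k+b_R$.
Anomaly inflow from the Chern-Simons terms \cite{HMM,KLanom} requires the
whole system to have $SU(2)$ anomaly $D+c_2\cdot p/12$, and left minus
right central charge $c_2\cdot p/2$. Four real fermions in doublets have
level one. The exterior modes therefore contribute
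$(4+2\nu-2\nu)/4=1$ to the first anomaly and $\nu-(2+\nu)=-2$ to the
second. As in \cite{DGMS}, this determines the data of the throat:
\begin{equation} \label{eanom}
k+1=D+\frac{c_2\cdot p}{12},\qquad
c\equiv c_L+3-2\nu=6(k+1)+\frac{c_2\cdot p}{2}=6D+c_2\cdot p\, .
\end{equation}

\section{Normalization of the saddle point} \label{ssaddle}

The black hole contributes to $Z_{throat}$ through the product of $S^2$
and a solid torus in which the time circle is contractible. An $SU(2)$
Wilson line makes the fermions periodic on this circle. The corresponding
asymptotically flat solutions are described in \cite{BEIMT}.

We first set $z=0$. If we regard the non-contractible circle as time, the
same geometry is global $AdS_3\times S^2$ with Boltzmann factors
\begin{equation}
x=e^{-2\pi/t},\qquad \bar x=e^{-2\pi/\bar t}\, .
\end{equation}
This is a change of coordinates, and the gravitational anomaly can only
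produce a phase. Removing the Wilson line by spectral flow replaces
$\bar L_0-k/4$ by $\bar L_0-J_3$. The contribution of the saddle is thus
\cite{GSY,KL}
\begin{equation} \label{etrace}
Z_0=x^{-c_L/24}\,\bar x^{-b_R/24}\;
\Tr\left[(-1)^Fx^{L_0}\,\bar x^{\bar L_0-J_3}\right]\, ,
\end{equation}
where the trace is over the excitations of global $AdS_3\times S^2$.

It is essential that \eqref{etrace} has no unknown multiplier. The
geometry is a quotient $(H^3\times S^2)/\mathbb Z$, and the method of
images writes the one loop effective action as a sum over $\mathbb Z$. The
non-trivial images are ultraviolet finite. They add up to the logarithm of
the Fock space trace, normalized to begin with 1 \cite{GMY,DGG}. All
dependence on the regulator is in the trivial image, which is a local
term. Now a local term in the bulk or on the boundary is the integral of
a density which is invariant along the non-contractible circle. It is
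therefore linear and homogeneous in $1/t$ and $1/\bar t$, and can only
change the vacuum values of $L_0$ and $\bar L_0$. These have been fixed
in \eqref{eanom}. The Euler number of the saddle vanishes because of the
circle factor, so it cannot supply a constant either.

Apart from the free right-moving currents, the trace in \eqref{etrace} is
an index. It receives contributions only from states with
$\bar L_0=J_3$. For these $L_0$ is fixed by the quantized spins $J_3$ and
$L_0-\bar L_0$. Interactions among the supergravity modes therefore do
not change it, and its one loop value holds to all orders in perturbation
theory.

\section{Contribution from the propagating modes} \label{sprop}

The propagating modes form short multiplets of $PSU(1,1|2)$. We label
each by the quantum numbers $(h,j)$ of its chiral primary, which has
$L_0=h$ and $\bar L_0=J_3=j$. Counting helicities gives the following
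towers \cite{Larsen,deBoer}:
\begin{equation} \label{etowers}
\begin{array}{ll}
\hbox{hypermultiplet:} & (l+1,\,l+\tfrac12),\ \hbox{twice},\\
\hbox{vector multiplet:} & (l+s,\,l+1),\quad s=1,2,\\
\hbox{gravitino multiplet:} & (l+s,\,l+\tfrac12),\quad s=0,1,2,\\
\hbox{gravity multiplet:} & (l+s,\,l+1),\quad s=0,1,2,3.
\end{array}
\end{equation}
All members with $l\ge1$ are present. Our result is sensitive to which
members with $l=0$ are present. The choice made in \cite{Larsen} differs
from the later one in \cite{KL}, so we determine these members directly.

A multiplet with $l=0$ contains bosonic $SU(2)$ singlets. Their weights
$(L_0,\bar L_0)$ are $(h,1)$ if $j=1/2$ and $(h,2)$ if $j=1$. The
multiplet is present precisely when there is a propagating s-wave with the
corresponding spin $L_0-\bar L_0$. The s-wave of a scalar has spin 0. The
s-wave of a vector is a three dimensional Maxwell-Chern-Simons field. It
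has one mode, whose spin is $+1$ or $-1$ according to the sign of $K$. The
only propagating s-wave of the metric is the radius of $S^2$.

In a hypermultiplet the scalars show that $l=0$ is present. A vector
multiplet has an s-wave scalar and an s-wave vector, so both of its towers
begin at $l=0$. This vector has weights $(1,2)$, and hence negative $K$
corresponds to spin $-1$. The vectors of the other multiplets have
positive $K$ and so have spin $+1$. In a gravitino multiplet, which has no
scalars, $l=0$ therefore occurs only for $s=2$. In the gravity multiplet it
occurs for $s=2$ (the radius) and $s=3$ (the graviphoton). This is the
spectrum used in \cite{KL}.

Including the descendants under $L_{-1}$, the single particle trace of
$(-1)^Fx^{L_0}u^{2J_3}$ over states with $\bar L_0=J_3$ is
\begin{equation}
f(x,u)=\frac{R(x,u)}{(1-x)(1-xu^2)}\, ,
\end{equation}
where the lowest members of the towers give
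\begin{align}
R(x,u)={}&-2n_H\,xu+n_V(x+x^2)u^2
-\nu\left[(x+x^2)u^3+x^2u\right]\nonumber\\
&+(x+x^2)u^4+(x^2+x^3)u^2\, .
\end{align}
We need the value of $f$ and its first derivative at $u=1$. Since
\begin{equation}
R(x,1)=x\left[-2n_H+n_V(1+x)-\nu(1+2x)+(1+x)^2\right],
\end{equation}
expanding the bracket in powers of $1-x$ gives
\begin{equation} \label{ef1}
f(x,1)=\chi\,\frac{x}{(1-x)^2}+(2\nu-n_V-4)\,\frac{x}{1-x}+x\, .
\end{equation}
The derivative is $[(1-x)\partial_uR+2xR]/(1-x)^3$. The four kinds of
multiplet in \eqref{etowers} contribute respectively $-2$, $2$, $-3$ and
$4$ times $x(1+x)$ to this numerator. Hence
\begin{equation} \label{ef2}
\partial_uf(x,1)=\chi\,\frac{x(1+x)}{(1-x)^3}
=\chi\;x\partial_x\frac{x}{(1-x)^2}\, .
\end{equation}

\section{Contribution from the boundary modes} \label{sbdry}

The three dimensional gauge fields, metric and gravitinos also have
boundary excitations, generated by the asymptotic symmetries. On the left
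there are the modes $L_{-m}$ with $m\ge2$, and $n_V$ currents with modes
$m\ge1$. They carry no $J_3$, and add $(x^2+n_Vx)/(1-x)$ to $f$. Calling
the sum $\tilde f$, we find from \eqref{ef1} that
\begin{equation}
\tilde f(x,1)=\chi\,\frac{x}{(1-x)^2}+(2\nu-3)\,\frac{x}{1-x}\, .
\end{equation}
The multiparticle trace is
$F(x,u)=\exp\sum_{m\ge1}\tilde f(x^m,u^m)/m$. In terms of
\begin{equation}
M(x)=\prod_{m\ge1}(1-x^m)^{-m},\qquad \varphi(x)=\prod_{m\ge1}(1-x^m)\, ,
\end{equation}
and using \eqref{ef2}, we get
\begin{equation} \label{eF}
F(x,1)=\varphi^{3-2\nu}M^\chi,\qquad
\partial_uF(x,1)=\varphi^{3-2\nu}\,x\partial_xM^\chi\, .
\end{equation}

On the right, a multiparticle chiral primary $|j\rangle$ generates a
short representation of the $\NN=4$ algebra. Its states with
$\bar L_0=J_3$ are $(J^+_{-1})^a|j\rangle$. Since
$[J^-_1,J^+_{-1}]=k-2J_3$, they have non-zero norm for
$0\le a\le k-2j$, and there are $k+1-2j$ of them \cite{ET}. After spectral
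flow they form one $SU(2)$ multiplet. In the path integral they come from
the two collective coordinates which specify the axis of the $SU(2)$
Wilson line. Their effect is to replace $F(x,1)$ by
$(k+1-\partial_u)F(x,1)$. Finally the $b_R$ right-moving currents give
$\varphi(\bar x)^{-b_R}$. Substituting these results in \eqref{etrace},
and using $\varphi(x)=x^{-1/24}\eta(i/t)$, we obtain
\begin{equation}
Z_0=x^{-c/24}\,\eta(i/t)^{3-2\nu}\,\eta(i/\bar t)^{-b_R}\,
(k+1-x\partial_x)M(x)^\chi\, ,
\end{equation}
with $c$ given in \eqref{eanom}.

The powers of $\eta$ are opposite to those in \eqref{eext}. A cancellation
of this kind was noticed in \cite{KL}. Here the two sets of factors have
inverse arguments, and $\eta(i/t)=\sqrt t\,\eta(it)$. What remains is
\begin{equation} \label{eprod}
Z_{ext}Z_0=t^{\frac32-\nu}\;\bar t^{\,-b_R/2}\;e^{\pi c/(12t)}\,
(k+1-x\partial_x)M(x)^\chi\, .
\end{equation}

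We now restore $z$. It is a flat connection, which the neutral fields do
not feel. It enters only through the classical boundary term of the
Chern-Simons action, which multiplies $Z_0$ by
$\exp(-\pi z_L^2/t-\pi z_R^2/\bar t)$ \cite{KL}. The boundary conditions
are periodic in $z$, so all integer translates of $z$ give saddles.
Summing over them extends the $z$ integral in \eqref{einvert} to
$\mathbb R^b$,\footnote{The translates can be weighted by signs. This
shifts the allowed $q_I$ by half integers and does not affect
\eqref{egauss}.} and
\begin{equation} \label{egauss}
\int_{\mathbb R^b}d^bz\;
e^{-\pi z_L^2/t-\pi z_R^2/\bar t-2\pi iq\cdot z}
=\frac{t^{n_V/2}\;\bar t^{\,b_R/2}}{\sqrt{|\det K|}}\;
e^{-\pi tq_L^2-\pi\bar tq_R^2}\, .
\end{equation}
The measure $d^bz$ is fixed by charge quantization, so $\det K$ must be
evaluated in an integral basis.

\section{The index and its constant term} \label{sindex}

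Inserting \eqref{eanom}, \eqref{eprod} and \eqref{egauss} in
\eqref{einvert} gives
\begin{align} \label{emaster}
|B|\simeq\frac{1}{\sqrt{|\det K|}}\int\frac{dt}{i}\;&
t^{\frac{n_V+3}{2}-\nu}\,
\exp\left[2\pi\hat nt+\frac{\pi(6D+c_2\cdot p)}{12t}\right]\nonumber\\
&\times\left(D+\frac{c_2\cdot p}{12}-x\partial_x\right)M(x)^\chi\, .
\end{align}
All dependence on $\bar t$ has cancelled, as supersymmetry requires. This
is a check on our list of boundary and exterior modes. The saddles related
by $t\to t+i$ extend the contour beyond the unit segment. We shall only
use the neighbourhood of the stationary point on the positive real axis.

Let us state what $\simeq$ omits.
\begin{enumerate}
\item A massive five dimensional particle has $L_0\gtrsim D^{1/3}$, and
its weight in \eqref{etrace} is exponentially small in $1/\eps$. In four
dimensions these effects are instanton corrections to the effective
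action. For $\NN\ge4$ they cannot change the two derivative action. At
each further order in the large $\Lambda$ expansion they vanish faster
than any power of $\eps$.
\item The count $k+1-2j$ fails for $2j>k$. Every mode in \S\ref{sprop}
has $h\ge j/2$, so such states have weight at most $e^{-\pi k/(2t)}$. For
small $\eps$ their effect is exponentially small in $\Lambda^2$.
\item Other saddles, such as orbifolds and multi-centered solutions, are
not included.
\end{enumerate}

We now expand \eqref{emaster} at large $\Lambda$, beginning with $\chi=0$.
The leading exponent is $2\pi\hat nt+\pi D/(2t)$. It is stationary at
$t=t_0$, where its value is $\pi\sqrt\Delta$ and its second derivative is
$\pi D/t_0^3$. The Gaussian integral gives $(2t_0^3/D)^{1/2}$, and the
last line of \eqref{emaster} gives $D$. For $\chi\ne0$ we also need the
expansion \cite{Wright}
\begin{equation}
\ln M(e^{-2\pi/t})=\frac{\zeta(3)\,t^2}{4\pi^2}
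+\frac1{12}\ln\frac{2\pi}{t}+\zeta'(-1)+\OO(t^{-2})\, .
\end{equation}
The first term is of order $\Lambda^2$ and is the familiar $\zeta(3)$
correction to the prepotential. Like the instanton corrections to the
prepotential, it belongs to the four dimensional Bekenstein-Hawking
entropy $S_0$. It changes the stationary point and the prefactors only by
relative amounts of order $\eps^3$. Thus
\begin{align} \label{econst}
S={}&S_0+\frac{\pi\,c_2\cdot p}{12\,t_0}
+\frac12\ln\frac{2D}{|\det K|}
+\left(3+\frac{n_V}{2}-\nu-\frac{\chi}{12}\right)\ln t_0\nonumber\\
&+\chi\left(\zeta'(-1)+\frac{\ln2\pi}{12}\right)+\cdots\, ,
\end{align}
where the dots vanish when we take $\Lambda\to\infty$ and then
$\eps\to0$. For $\NN\ge4$ we have $S_0=\pi\sqrt\Delta$.

Since $\det K\sim\Lambda^b$, the coefficient of $\ln\Lambda$ in
\eqref{econst} is
\begin{equation} \label{elog}
\frac{3-b}{2}+3+\frac{n_V}{2}-\nu-\frac{\chi}{12}
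=4-2\nu-\frac{\chi}{12}\, .
\end{equation}
With $\Delta\sim\Lambda^4$ this gives $0$ for $\NN=4$, $-2\ln\Delta$ for
$\NN=8$ and $\ln\Delta$ for the STU model. These are the three results of
\cite{BGMS}. The $\NN=2$ and $\NN=6$ results of \cite{SenN2,FM,KLL} are
also reproduced.

The constant term depends on less than the full formula \eqref{emaster}.
An error of order one in $k$ or $c$ would change $S$ only by
$\OO(1/\Lambda)$. Suppose also that there were further exterior modes,
without zero modes. At large $\bar t$ they would multiply the integrand by
$e^{2\pi\delta t}\,[1+\OO(e^{-2\pi t})]$, where $\delta$ comes from their
Casimir momentum. The bracket is negligible because $t_0\sim\Lambda$. A
non-zero $\delta$ would add a term linear in $\Lambda$ to $S$, and the four
dimensional expansion has no such term \cite{BGMS}. So \eqref{econst}
would be unchanged.

\section{$\NN=4$ black holes} \label{sn4}

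Let $\Gamma$ be the lattice of magnetic charges $P$. The electric charges
lie in its dual $\Gamma^*$. For the models in \eqref{edefs}, $\Gamma$ has
signature $(6,r-6)$, and it is isometric to $\Gamma^*$ with the quadratic
form multiplied by $N$ \cite{PV,BCP}. Taking determinants gives
\begin{equation}
|\det\Gamma|=N^{r/2}\, .
\end{equation}
We wrap the string on a circle on which the orbifold does not act. Then
$\Gamma=\Gamma^{1,1}\oplus\Gamma_5$, where $\Gamma^{1,1}$ is unimodular and
$\Gamma_5$ has signature $(5,r-7)$ and determinant of modulus $N^{r/2}$.
The string charges are the heterotic winding number $p^0$ and a vector
$P\in\Gamma_5$. The Chern-Simons terms come from the tree level Bianchi
identity of the three-form field strength, and give
\begin{equation}
D=\tfrac12\,p^0P^2,\qquad c_2\cdot p=24\,p^0\, .
\end{equation}
If $L$ is the Gram matrix of $\Gamma_5$, then
\begin{equation}
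K=\begin{pmatrix}0&P^TL\\ LP&p^0L\end{pmatrix},\qquad
|\det K|=(p^0)^{r-3}P^2N^{r/2}=2D\,(p^0)^{2w}N^{r/2}\, .
\end{equation}
The signature of $K$ is $(5,r-6)=(b_R,n_V)$, as stated in
\S\ref{sstring}. For particle charges $(q_0,q)$, inverting $K$ in
\eqref{edelta} gives $\Delta=P^2(2np^0+q^2)-(P\cdot q-p^0q_0)^2$. This is
$Q^2P^2-(Q\cdot P)^2$, which confirms the normalization of $D$. We also
have $\tau_2=p^0/(2t_0)$, so small $\eps$ means large $\tau_2$.

The coefficient of $\ln t_0$ in \eqref{econst} is $3+(r-6)/2-2=w$. Hence
\begin{align} \label{emacro4}
S&=\pi\sqrt\Delta+\frac{2\pi p^0}{t_0}+w\ln\frac{t_0}{p^0}
-\frac r4\ln N+\cdots\nonumber\\
&=\pi\sqrt\Delta+4\pi\tau_2-w\ln(2\tau_2)-\frac r4\ln N+\cdots\, .
\end{align}

To extend this to general charges we use Moore's ergodicity theorem
\cite{Moore}. It says that a lattice in a connected simple Lie group $G$
with finite center acts ergodically on $G/H$ for every closed non-compact
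subgroup $H$. A continuous function on $G/H$ which is invariant under the
lattice is then constant. Now each coefficient in the expansion about the
leading saddle is a continuous function of the ratios of the charges,
being built from Feynman integrals and effective couplings in the
attractor geometry. It is also invariant under the discrete duality group.
At fixed $Q^2$, $P^2$ and $Q\cdot P$ the real charge vectors form
$SO_0(6,r-6)/SO_0(4,r-6)$. T-duality therefore implies that the finite
term in $S$ depends on $\tau$ alone.

The $R^2$ couplings \cite{HM,Gregori} determine this function of $\tau$ to
be $-\ln[(2\tau_2)^w|g(\tau)|^2]$ plus an unknown constant
\cite{CdWKM,SenHet,JS}. Since $g(\tau)\sim e^{2\pi i\tau}$ at large
$\tau_2$, \eqref{emacro4} shows that the constant is $-\frac r4\ln N$. For
$N=1,2,3,5,7$ its values are
\begin{equation} \label{evalues}
0,\qquad -5\ln2,\qquad -4\ln3,\qquad -3\ln5,\qquad -\tfrac52\ln7\, .
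\end{equation}

Let us compare this with the counting. The dominant pole of the dyon
partition function gives \cite{CdWKM,JS,DS} (the normalization is
displayed in eq.~(2.11) of \cite{Gomes})
\begin{equation} \label{epole}
|B|_{micro}\simeq\frac{N^{-r/4}}{4\pi}\left|\int\frac{d^2\tau}{\tau_2^2}\,
\frac{[2(w+1)+2E]\;e^{E}}{(2\tau_2)^w\,g(\tau)\,g(-\bar\tau)}\right|,
\qquad E=\frac{\pi|Q-\tau P|^2}{2\tau_2}\, .
\end{equation}
In this formula $\tau$ is an integration variable, and the contours follow
the directions of steepest descent. $E$ is stationary at the point
\eqref{edefs}. There $E=\pi\sqrt\Delta$, and its Hessian is
$\pi\sqrt\Delta/\tau_2^2$ times the unit matrix. The Gaussian integral
gives $2/\sqrt\Delta$ and the square bracket gives $2\pi\sqrt\Delta$.
Their product cancels the factor $1/4\pi$. This yields \eqref{emicro4},
whose constants are exactly \eqref{evalues}.

The agreement extends to all orders if terms of order $e^{-2\pi\tau_2}$
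are dropped on both sides. Setting $t=p^0y$ in \eqref{emaster}, we find
that $p^0$ cancels and
\begin{equation} \label{eall4}
|B|\simeq N^{-r/4}\,\frac{P^2+4}{2\sqrt{P^2}}\int\frac{dy}{i}\;y^{w-\frac32}
\exp\left[\frac{\pi\Delta\,y}{P^2}+\frac{\pi(P^2+8)}{4y}\right].
\end{equation}
In \eqref{epole} we replace $g(\tau)$ by $e^{2\pi i\tau}$ and write
$\tilde E=E+4\pi\tau_2$. From $\partial_{\tau_2}E=\pi P^2-E/\tau_2$ we get
\begin{equation}
\frac{2(w+1)+2E}{\tau_2^{w+2}}\,e^{\tilde E}
=\frac{2\pi(P^2+4)}{\tau_2^{w+1}}\,e^{\tilde E}
-2\,\partial_{\tau_2}\frac{e^{\tilde E}}{\tau_2^{w+1}}\, .
\end{equation}
The total derivative does not contribute. The $\tau_1$ integral is
Gaussian and gives $(2\tau_2/P^2)^{1/2}$. The substitution
$y=1/(2\tau_2)$ then turns \eqref{epole} into \eqref{eall4}.

\section{$\NN=8$ black holes} \label{sn8}

The strings of M-theory on $T^6$ carry 27 integer charges. Fifteen are
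M5-brane charges $p_{ij}=-p_{ji}$, six are M2-brane charges $\alpha^i$, and
six are Kaluza-Klein monopole charges $\beta^i$. We have $c_{2I}=0$, and
with a suitable choice of signs
\begin{equation}
D={\rm Pf}\,(p)+p_{ij}\alpha^i\beta^j\, .
\end{equation}
This is the cubic invariant of $E_{6(6)}$. It is a sum of 45 monomials
with coefficients $\pm1$.

The determinant of $K=\partial^2D$ is an invariant polynomial of degree
27. Since $D$ generates the ring of invariants, $\det K$ is a multiple of
$D^9$. To find the coefficient we take $p_{12}=p_{34}=p_{56}=1$ and set
the other charges to zero, so that $D=1$. On these three variables $K$ is
the $3\times3$ matrix with 0 on the diagonal and 1 elsewhere, whose
eigenvalues are $2,-1,-1$. The other twelve $p_{ij}$ are paired by the
Pfaffian, and the $\alpha^i$ are paired with the $\beta^j$. Each of these
twelve pairs gives a block with eigenvalues $1$ and $-1$. Thus $K$ has
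signature $(13,14)=(b_R,n_V)$, and
\begin{equation}
|\det K|=2D^9\, .
\end{equation}
The coefficient of $\ln t_0$ in \eqref{econst} is $3+7-6=4$. Therefore
\begin{equation} \label{emacro8}
S=\pi\sqrt\Delta-4\ln D+4\ln t_0+\cdots
=\pi\sqrt\Delta-2\ln\Delta+\cdots\, ,
\end{equation}
and the constant term is zero. The complete integral \eqref{emaster} gives,
to all orders in $\Delta^{-1/2}$,
\begin{equation} \label{eall8}
|B|\simeq\frac{D}{\sqrt{2D^9}}\int\frac{dt}{i}\;t^{5/2}\,
e^{2\pi\hat nt+\pi D/(2t)}
\simeq\sqrt2\,\pi\,\Delta^{-7/4}\,I_{7/2}(\pi\sqrt\Delta)\, .
\end{equation}
The answer depends on the charges only through $\Delta$, although four
dimensional duality has not yet been used.

The restriction to small $\eps$ can be removed as in \S\ref{sn4}. The real
BPS charge vectors with $\Delta=1$ form $E_{7(7)}/E_{6(2)}$ \cite{FG}.
Since $E_{6(2)}$ is non-compact, $E_{7(7)}(\mathbb Z)$ acts ergodically on
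this space. Every coefficient in the large charge expansion is then a
constant, equal to its limit as $\eps\to0$. So \eqref{emacro8} and
\eqref{eall8} hold for all ratios of the charges.

On the microscopic side $|B|$ is given by the Fourier coefficient of
discriminant $\Delta$ of the Jacobi form $\vartheta_1^2/\eta^6$, up to
exponentially smaller terms \cite{MMS,SenN8}. Its theta decomposition is a
two component modular form of weight $-5/2$. This has the single polar
term $e^{-\pi i\rho/2}$, where $\rho$ is the modular parameter, and a
modular $S$ matrix with entries of modulus $1/\sqrt2$. The first term of
the Rademacher series is accordingly
$2\pi\cdot2^{-1/2}\Delta^{-7/4}I_{7/2}(\pi\sqrt\Delta)$ \cite{DGM}. This is
\eqref{eall8}, including the numerical factor. Using
$I_{7/2}(X)\sim e^X/\sqrt{2\pi X}$ we recover \eqref{emicro8}.

\section{$\NN=2$ black holes and the STU model} \label{sn2}

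For $\nu=0$, \eqref{econst} gives the constant term in the entropy of half
BPS black holes in any $\NN=2$ theory with a five dimensional limit, when
the attractor point is at large volume. For type IIA string theory on a
Calabi-Yau threefold, $\chi$ is the Euler number and $2\pi/t$ is the
topological string coupling. Then \eqref{emaster} has the form of the
formula of \cite{DM} with the world-sheet instantons omitted. That formula
was derived for the total index at strong topological string coupling. Ours
refers to the single centered saddle, and applies at the weak coupling
which is reached when all charges are scaled together.

There is an independent check of its dependence on the charges. In a
heterotic model take $p^0\sim\lambda_Q$ and $P\sim\lambda_P\ll\lambda_Q$,
with $\sqrt\Delta\sim\lambda_Q\lambda_P$. Then
$D\sim\lambda_Q\lambda_P^2$, $t_0\sim\lambda_P$ and
$\det K\sim\lambda_Q^{n_V-1}\lambda_P^2$. The logarithms in \eqref{econst}
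become
\begin{equation}
\left(4-\frac{\chi}{12}\right)\ln\lambda_P
+\frac{2-n_V}{2}\,\ln\frac{\lambda_Q}{\lambda_P}\, .
\end{equation}
Since there are $n_V+1$ vector multiplets in four dimensions, this is
eq.~(1.2) of \cite{SSS}, which was obtained there from a four dimensional
calculation with a string scale cut-off.

Finally, consider a theory with the massless spectrum of the STU model, so
that $n_V=2$, $n_H=4$ and $\chi=0$. Suppose that $D=\kappa\,p^1p^2p^3$ in an
integral basis. Then $\det K=2\kappa^2D$. The three attractor moduli have
imaginary parts $y^i=p^i/(2t_0)$, and
$\prod_i2y^i=\sqrt\Delta/(\kappa t_0^2)$. At large $y^i$,
\eqref{econst} gives
\begin{equation}
S=\pi\sqrt\Delta+\ln\Delta
+\sum_{i=1}^3\left[\frac{\pi}{6}\,c_{2i}\,y^i-2\ln(2y^i)\right]
-3\ln\kappa+\cdots\, .
\end{equation}
If the five dimensional theory has discrete gauge symmetries, this refers
to the index summed over the discrete particle charges, since we have
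introduced no holonomies for them. This extends the prediction
$\pi\sqrt\Delta+\ln\Delta$ of \cite{BGMS} by one order. We know of no
microscopic count with which it can yet be compared.

\begin{thebibliography}{99}

\bibitem{QEF} A.~Sen, ``Quantum entropy function from $AdS_2/CFT_1$
correspondence,'' arXiv:0809.3304.

\bibitem{MMS} J.~Maldacena, G.~Moore and A.~Strominger, ``Counting BPS
black holes in toroidal type II string theory,'' hep-th/9903163.

\bibitem{SenN8} A.~Sen, ``Arithmetic of N=8 black holes,''
arXiv:0908.0039.

\bibitem{DGM} A.~Dabholkar, J.~Gomes and S.~Murthy, ``Localization \&
exact holography,'' arXiv:1111.1161.

\bibitem{DVV} R.~Dijkgraaf, E.~Verlinde and H.~Verlinde, ``Counting dyons
in N=4 string theory,'' hep-th/9607026.

\bibitem{CdWKM} G.~L.~Cardoso, B.~de Wit, J.~K\"appeli and T.~Mohaupt,
``Asymptotic degeneracy of dyonic N=4 string states and black hole
entropy,'' hep-th/0412287.

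\bibitem{JS} D.~P.~Jatkar and A.~Sen, ``Dyon spectrum in CHL models,''
hep-th/0510147.

\bibitem{DS} J.~R.~David and A.~Sen, ``CHL dyons and statistical entropy
function from D1-D5 system,'' hep-th/0605210.

\bibitem{BGMS} S.~Banerjee, R.~K.~Gupta, I.~Mandal and A.~Sen,
``Logarithmic corrections to N=4 and N=8 black hole entropy: a one loop
test of quantum gravity,'' arXiv:1106.0080.

\bibitem{BGS} S.~Banerjee, R.~K.~Gupta and A.~Sen, ``Logarithmic
corrections to extremal black hole entropy from quantum entropy
function,'' arXiv:1005.3044.

\bibitem{SenN2} A.~Sen, ``Logarithmic corrections to N=2 black hole
entropy: an infrared window into the microstates,'' arXiv:1108.3842.

\bibitem{FM} S.~Ferrara and A.~Marrani, ``Generalized mirror symmetry and
quantum black hole entropy,'' arXiv:1109.0444.

\bibitem{KLL} C.~Keeler, F.~Larsen and P.~Lisb\~ao, ``Logarithmic
corrections to $N\ge2$ black hole entropy,'' arXiv:1404.1379.

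\bibitem{GLT} R.~K.~Gupta, S.~Lal and S.~Thakur, ``Logarithmic corrections
to extremal black hole entropy in N=2, 4 and 8 supergravity,''
arXiv:1402.2441.

\bibitem{AACS} A.~H.~Anupam, P.~V.~Athira, C.~Chowdhury and A.~Sen,
``Logarithmic correction to BPS black hole entropy from supersymmetric
index at finite temperature,'' arXiv:2306.07322.

\bibitem{SSS} M.~Saha, A.~Sen and P.~Shanmugapriya, ``Logarithm of charge
ratio in black hole entropy,'' arXiv:2605.30417.

\bibitem{SenHet} A.~Sen, ``Entropy function for heterotic black holes,''
hep-th/0508042.

\bibitem{Gomes} J.~Gomes, ``Exact holography and black hole entropy in N=8
and N=4 string theory,'' arXiv:1511.07061.

\bibitem{IMT} L.~V.~Iliesiu, S.~Murthy and G.~J.~Turiaci, ``Black hole
microstate counting from the gravitational path integral,''
arXiv:2209.13602.

\bibitem{SenRev} A.~Sen, ``Gravitational path integral and string
theory,'' arXiv:2610.27073.

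\bibitem{MSW} J.~Maldacena, A.~Strominger and E.~Witten, ``Black hole
entropy in M-theory,'' hep-th/9711053.

\bibitem{GSY} D.~Gaiotto, A.~Strominger and X.~Yin, ``From $AdS_3/CFT_2$
to black holes/topological strings,'' hep-th/0602046.

\bibitem{Farey} J.~de Boer, M.~C.~N.~Cheng, R.~Dijkgraaf, J.~Manschot and
E.~Verlinde, ``A Farey tail for attractor black holes,'' hep-th/0608059.

\bibitem{KL} P.~Kraus and F.~Larsen, ``Partition functions and elliptic
genera from supergravity,'' hep-th/0607138.

\bibitem{DGMS} A.~Dabholkar, J.~Gomes, S.~Murthy and A.~Sen,
``Supersymmetric index from black hole entropy,'' arXiv:1009.3226.

\bibitem{DM} F.~Denef and G.~W.~Moore, ``Split states, entropy enigmas,
holes and halos,'' hep-th/0702146.

\bibitem{Bound} J.~de Boer, F.~Denef, S.~El-Showk, I.~Messamah and
D.~Van den Bleeken, ``Black hole bound states in $AdS_3\times S^2$,''
arXiv:0802.2257.

\bibitem{HMM} J.~A.~Harvey, R.~Minasian and G.~Moore, ``Non-abelian
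tensor-multiplet anomalies,'' hep-th/9808060.

\bibitem{KLanom} P.~Kraus and F.~Larsen, ``Microscopic black hole entropy
in theories with higher derivatives,'' hep-th/0506176.

\bibitem{BEIMT} J.~Boruch, R.~Emparan, L.~V.~Iliesiu, S.~Murthy and
G.~J.~Turiaci, ``The gravitational index of 5d black holes and black
strings,'' arXiv:2501.17909.

\bibitem{GMY} S.~Giombi, A.~Maloney and X.~Yin, ``One-loop partition
functions of 3D gravity,'' arXiv:0804.1773.

\bibitem{DGG} J.~R.~David, M.~R.~Gaberdiel and R.~Gopakumar, ``The heat
kernel on $AdS_3$ and its applications,'' arXiv:0911.5085.

\bibitem{Larsen} F.~Larsen, ``The perturbation spectrum of black holes in
N=8 supergravity,'' hep-th/9805208.

\bibitem{deBoer} J.~de Boer, ``Six-dimensional supergravity on
$S^3\times AdS_3$ and 2d conformal field theory,'' hep-th/9806104.

\bibitem{ET} T.~Eguchi and A.~Taormina, ``Unitary representations of the
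N=4 superconformal algebra,'' Phys.\ Lett.\ B {\bf 196} (1987) 75.

\bibitem{Wright} E.~M.~Wright, ``Asymptotic partition formulae I. Plane
partitions,'' Quart.\ J.\ Math.\ {\bf 2} (1931) 177.

\bibitem{PV} D.~Persson and R.~Volpato, ``Fricke S-duality in CHL
models,'' arXiv:1504.07260.

\bibitem{BCP} G.~Bossard, C.~Cosnier-Horeau and B.~Pioline,
``Four-derivative couplings and BPS dyons in heterotic CHL orbifolds,''
arXiv:1702.01926.

\bibitem{Moore} C.~C.~Moore, ``Ergodicity of flows on homogeneous
spaces,'' Amer.\ J.\ Math.\ {\bf 88} (1966) 154.

\bibitem{HM} J.~A.~Harvey and G.~Moore, ``Fivebrane instantons and $R^2$
couplings in N=4 string theory,'' hep-th/9610237.

\bibitem{Gregori} A.~Gregori, E.~Kiritsis, C.~Kounnas, N.~A.~Obers,
P.~M.~Petropoulos and B.~Pioline, ``$R^2$ corrections and non-perturbative
dualities of N=4 string ground states,'' hep-th/9708062.

\bibitem{FG} S.~Ferrara and M.~G\"unaydin, ``Orbits of exceptional groups,
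duality and BPS states in string theory,'' hep-th/9708025.

\end{thebibliography}
\end{document}
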